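\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{trepreau}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}

\title{A SHORT PROOF OF PAN'S CRITERION FOR THE FINITE MULTIPLICITY OF A CR MAPPING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Pan \cite{P}, by which the finite multiplicity of a CR mapping can be read off from a single fiber. Finite multiplicity is a condition on the formal power series of the mapping, due to Baouendi and Rothschild \cite{BR1}. We recall it in Section 2. Throughout, $n\ge2$ and smooth means $C^\infty$.

\begin{theorem}[Pan]
Let $f\colon M_1\to M_2$ be a smooth CR mapping between real analytic hypersurfaces in $\C^n$. Assume that $M_1$ is essentially finite at $z_0$ and that no complex variety of positive dimension lies in $M_2$. Then $f$ has finite multiplicity at $z_0$ if and only if the fiber $f^{-1}(f(z_0))$ is finite near $z_0$.
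\end{theorem}

As in \cite{P}, this is a statement about the germ of $f$ at $z_0$. If the formal power series of $f$ is not constant, a little algebra shows that both conditions hold. The difficulty is to exclude a constant series, and this is done by the next result.

\begin{theorem}
Let $f\colon M_1\to M_2$ be a smooth CR mapping between real analytic hypersurfaces in $\C^n$. Assume that $M_1$ is minimal at $z_0$ and that no complex variety of positive dimension lies in $M_2$. If $f^{-1}(f(z_0))\setminus\{z_0\}$ is discrete, then the formal power series of $f$ at $z_0$ is not constant.
\end{theorem}

Pan deduces Theorem 1 from the following extension theorem. For us it is a consequence, and it is the only place where a reflection principle is used.

\begin{corollary}[{\cite[Theorem 2]{P}}]
Under the hypotheses of Theorem 1, if $f^{-1}(f(z_0))\setminus\{z_0\}$ is discrete, then near $z_0$ the mapping $f$ is the restriction of a holomorphic mapping.
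\end{corollary}

The proof in \cite{P} has two cases. When $M_2$ is minimally convex, it uses the generalized complex Hopf lemma \cite{BR3} and the reflection principle \cite{BR1}. Otherwise it uses two-sided extension derived from Tumanov's theory of discs \cite{T1}, continues the graph of $f$ as a correspondence, and applies a theorem of Bedford and Bell \cite{BB}. The transversality theorem of \cite{BR2} then gives the multiplicity. Baouendi, Huang and Rothschild \cite{BHR} prove a more general result, for smooth hypersurfaces and compact fibers. Their argument leads to Theorem 1 without \cite{BB} or the reflection principle, but it has the same two cases and rests on \cite{BR2}, \cite{BR3} and \cite{T1}. If $M_1$ also contains no complex curve, Corollary 1 is a special case of the much deeper theorem of Diederich and Pinchuk \cite{DP}.

Our proof of Theorem 1 has no division into cases and quotes none of these results. From CR theory it takes only Tr\'epreau's one-sided extension theorem, with which \cite{P} and \cite{BHR} also begin. The other tools are the classical Hopf lemma for harmonic functions and textbook facts on analytic sets \cite{C}. There are two main simplifications. First, minimal convexity and the theorems on discs attached to it are replaced by one estimate for a radius of convergence (Lemma 3). Second, we never extend $f$ across $M_1$: a single monic equation for $z_1$ over $f$ already shows that the series of $f$ is not constant.

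Several ingredients are borrowed. The passage to a proper mapping and its symmetric functions is taken from \cite{P}, and the use of derivatives along a fiber is a variant of \cite[Lemma 2.2]{BHR}. Lemmas 1 and 2 are known in substance (see \cite{M} and \cite{BR2}). We prove them in full, using polarization as in \cite{DF} and the usual vector field argument for holomorphic nondegeneracy \cite{BER}. Lemma 3 estimates Taylor coefficients in the manner of Hartogs and Cartan--Thullen. The principle behind it, that room gained at one place yields room at another, is familiar from the propagation of extendibility \cite{HT}, \cite{T2}. Edigarian \cite{E} has recently used a related idea for proper mappings.

Section 2 reduces Theorem 1 to Theorem 2. Section 3 contains the proofs of Theorem 2 and Corollary 1.

\section{Proof of Theorem 1}

We begin with the definitions. Take $z_0=f(z_0)=0$, and let $\rho_j(z,\bar z)$ be a real analytic defining function of $M_j$ near $0$. Write $z=(z',z_n)$, and choose holomorphic coordinates in which $\rho_1(z,0)$ is a unit times $z_n$. The equation $\rho_1(z,\zeta)=0$ can then be solved as
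\[
\zeta_n=q(z,\zeta')=\sum_\alpha q_\alpha(z)\zeta'^{\alpha},\qquad q(0,\zeta')=0 .
\]
The hypersurface $M_1$ is \emph{essentially finite} at $0$ if, for each small $z\neq0$, the germ of $\rho_1(z,\cdot)$ does not vanish identically on $\{\rho_1(0,\cdot)=0\}=\{\zeta_n=0\}$. In other words, $0$ is an isolated common zero of the $q_\alpha$. Recall that the common zero set of any family of holomorphic functions is locally defined by a finite subfamily.

The Taylor series of $f$ at $0$ is the restriction to $M_1$ of a unique $H\in\C[[z]]^n$, the \emph{formal power series} of $f$. We say that $f$ has \emph{finite multiplicity} at $0$ if
\begin{equation}\label{mult}
\dim_\C \C[[z']]/(H_1(z',0),\dots,H_n(z',0))<\infty .
\end{equation}
Let $\bar H$ be the series with conjugate coefficients, and put
\[
R(z,\zeta)=\rho_2(H(z),\bar H(\zeta)).
\]
The inclusion $f(M_1)\subset M_2$ gives the formal identity
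\begin{equation}\label{basic}
R(z,\zeta',q(z,\zeta'))=0 .
\end{equation}

\begin{lemma}
If $M_2$ contains no complex variety of positive dimension and $H\ne0$, then $R\neq0$.
\end{lemma}

\begin{proof}
Suppose that $R=0$. Let $B$ be a small ball about $0$, let $I$ be the ideal of holomorphic functions $h$ on $B$ with $h\circ H=0$, and let $V\subset B$ be its zero set. Expand
\[
\rho_2(w,\bar H(\zeta))=\sum_\beta h_\beta(w)\zeta^\beta .
\]
Each $h_\beta$ is a finite linear combination of derivatives of $\rho_2$ at $(w,0)$, so it is holomorphic on $B$. Since $R=0$, it lies in $I$. Thus $\rho_2(v,\bar H(\zeta))=0$ for every $v\in V$. Because $\rho_2$ is real, conjugation gives $\rho_2(H(z),\bar v)=0$. Hence $\rho_2(\cdot,\bar v)\in I$, and so $\rho_2(v,\bar v)=0$.

We have shown that $V\subset M_2$, so $0$ is isolated in $V$. By the Nullstellensatz, a power of each coordinate $w_j$ lies in the ideal of germs generated by $I$. Therefore a power of each $H_j$ is zero, and $H=0$.
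\end{proof}

\begin{lemma}
If $M_1$ is essentially finite at $0$ and $R\neq0$, then the ideal $(H)=(H_1,\dots,H_n)$ contains a power of the maximal ideal of $\C[[z]]$.
\end{lemma}

\begin{proof}
We first show that $\det(\partial H/\partial z)\ne0$. Otherwise there is a nonzero formal vector field $X=\sum X_j(z)\,\partial/\partial z_j$ with $XH=0$, and hence $XR=0$. By \eqref{basic} we can write $R=(\zeta_n-q)^kb$ with $k\ge1$ and $b|_{\zeta_n=q}\ne0$. Then
\[
k\,b\,Xq=(\zeta_n-q)\,Xb .
\]
Setting $\zeta_n=q$ gives $Xq=0$, that is, $Xq_\alpha=0$ for all $\alpha$. But finitely many of the $q_\alpha$ form a finite holomorphic mapping, and its Jacobian matrix has generic rank $n$. So $X=0$, a contradiction.

By the chain rule, $T(\zeta)=\rho_2(0,\bar H(\zeta))$ is therefore not zero. Write $T=\zeta_n^{\,l}\,T_1$ with $T_1(\zeta',0)\neq0$. Let $\mathfrak p\subset\C[[z]]$ be any prime ideal containing $(H)$. Since $R-T$ lies in the ideal generated by the $H_j(z)$, identity \eqref{basic} gives
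\[
q^{\,l}\,T_1(\zeta',q)=0\quad\text{in the integral domain }(\C[[z]]/\mathfrak p)[[\zeta']].
\]
The second factor is not zero there, since at $z=0$ it becomes $T_1(\zeta',0)$. So every $q_\alpha$ lies in $\mathfrak p$. By essential finiteness and the Nullstellensatz, $\mathfrak p$ is the maximal ideal. Thus the maximal ideal is the radical of $(H)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
We show that each of the two conditions is equivalent to $H\ne0$.

Let $H\neq0$. By Lemmas 1 and 2, $\C[[z]]/(H)$ has finite dimension, and hence so does its quotient in \eqref{mult}. Moreover $z_j^N=\sum_k a_{jk}H_k$ for some $N$ and some formal series $a_{jk}$. Truncating the $a_{jk}$ at degree $N$ and using Taylor's formula, we obtain
\[
|z|^N\le C|f(z)|+C|z|^{N+1}\qquad(z\in M_1\text{ near }0).
\]
So $0$ is an isolated point of $f^{-1}(0)$.

Conversely, \eqref{mult} implies $H\ne0$ because $n\geq 2$. If the fiber is finite near $0$, then $H\ne0$ by Theorem 2, since an essentially finite hypersurface is minimal (see Section 3).
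\end{proof}

We end the section with an example showing why the fiber must be taken locally. The mapping $(e^{z_1},z_2)$ sends $\{(\operatorname{Re}z_1)^2+|z_2|^2=1\}$ onto $\{(\log|w_1|)^2+|w_2|^2=1\}$. Both hypersurfaces are strictly pseudoconvex and the mapping is locally biholomorphic, but every global fiber is infinite.

\section{Proof of Theorem 2}

We keep the notation of Section 2, from which only Lemma 1 is needed for Theorem 2. The hypersurface $M_1$ is \emph{minimal} at $0$ if it contains no germ of a complex hypersurface through $0$. Such a germ could only be $\{z_n=0\}$, and all the $q_\alpha$ would vanish on it. So essential finiteness implies minimality.

For a small ball $B$ centered on $M_1$, let $B^+$ denote the connected open set $B\cap\{\rho_1>0\}$. We use the one-sided extension theorem in the following standard form (see also \cite[Chapters VII and VIII]{BER}).

\begin{trepreau}[Tr\'epreau \cite{Tr}]
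Let $M_1$ be minimal at $0$. For a suitable choice of the sign of $\rho_1$, the following holds. For each neighborhood $U$ of $0$ in $M_1$ there is a ball $B$ about $0$ such that every smooth CR function $g$ on $U$ agrees on $M_1\cap B$ with a function $G$ holomorphic in $B^+$ and smooth on $\overline{B^+}$.
\end{trepreau}

One sign serves for all $U$, because a side that works for $U$ works for every larger neighborhood. We shall often use boundary uniqueness: a holomorphic function on $B^+$ with zero continuous boundary values on an open piece of $M_1$ is identically zero. For instance, it gives
\begin{equation}\label{max}
\sup_{B^+}|G|\le\sup_U|g| .
\end{equation}
Indeed, if $|c|>\sup_U|g|$, then $1/(g-c)$ also extends, and its extension is a reciprocal of $G-c$.

From now on $M_1$ and $M_2$ are as in Theorem 2. Let $F$ be the extension of $f$ to $B_0^+$, where $B_0$ is a small ball about $0$. The Taylor series of $F$ at $0$ is $H$, and that of $\rho_2\circ F$ is $R(z,\bar z)$. The next lemma is the main step.

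\begin{lemma}
Suppose that the germ of $f$ at $0$ is not constant and that $dF(0)=0$. Then one of the two sides $D$ of $M_2$ has the following properties.
\begin{enumerate}
\item[(a)] Every neighborhood of $0$ contains a ball $O$ centered on $M_1$ such that $F(O^+)\subset D$.
\item[(b)] If $W$ is a neighborhood of $0$, then every bounded holomorphic function on $D\cap W$ extends holomorphically across $M_2$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any small neighborhood $U$ of $0$ in $M_1$ contains a point where $df\ne0$. By Lemma 1, applied at that point and its image, $\rho_2\circ F$ does not vanish to infinite order there. Hence there is a least $j$ such that the $j$th normal derivative of $\rho_2\circ F$ is not identically zero on $U$. Let $O$ be a small ball about a point of $U$ where this derivative is not zero. By Taylor's formula along the normals, $\rho_2\circ F$ has a fixed nonzero sign on $O^+$. One of the two signs occurs for arbitrarily small $U$, and we let $D$ be the corresponding side.

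(b) Let $S$ be holomorphic on $D\cap W$ with $|S|\le1$. We shall find a point of $D$ at which the expansion of $S$ converges on a ball containing $0$.

Let $\delta$ be the signed distance to $M_2$, positive on $D$, and let $\nu$ be the unit normal at $0$ pointing into $D$. Near $0$ the function $\log\partial_\nu\delta$ is smooth, and it attains its maximum value $0$ along the line $\mathbb R\nu$. So it is at least $-C|w|^2$ at $w+s\nu$. Integrating $\partial_\nu\delta$ in $s$ gives, for a small $r>0$,
\begin{equation}\label{dist}
\delta(w+\e\nu)\ge\delta(w)+\e\,e^{-C|w|^2}\qquad(|w|<r,\ 0<\e<r).
\end{equation}
We take $r$ so small that also $B(0,4r)\subset W$. For an integer $k\ge1$ and a unit vector $v\in\C^n$, let $S_{k,v}(w)$ be the coefficient of $\lambda^k$ in $S(w+\lambda v)$. Cauchy's inequality on the ball $B(w,\delta(w))\subset D\cap W$ gives
\begin{equation}\label{cauchy}
|S_{k,v}(w)|\le\delta(w)^{-k}\qquad(w\in D,\ |w|<2r).
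\end{equation}

Choose a small neighborhood $U$ of $0$ in $M_1$ on which $|f|<r$. Let $B\subset B_0$ be a ball given for $U$ by Tr\'epreau's theorem, so small that $|F|<r$ on $B^+$. Fix a smoothly bounded domain $\Omega\subset B^+$ that coincides with $B^+$ near $0$. By (a), fix a ball $O$ with $O^+\subset\Omega$ and $F(O^+)\subset D$, and then a closed ball $K\subset O^+$. The positive constants $C,c,t_0$ below do not depend on $\e$, $k$ or $v$.

By \eqref{dist}, $S_{k,v}(f+\e\nu)$ is a smooth CR function on $U$. Let $G$ be its extension to $B^+$, and consider the subharmonic function
\[
u=\frac1k\log|G|+\log\e ,
\]
which may be identically $-\infty$. It satisfies three bounds:
\[
u\le C|z|^2\ \text{ on }M_1\cap B,\qquad u\le C\ \text{ on }\overline\Omega,\qquad u\le C+\log\e\ \text{ on }K .
\]
For the first two, \eqref{dist} and \eqref{cauchy} give $\e\,|S_{k,v}(f+\e\nu)|^{1/k}\le e^{C|f|^2}$ on $U$, and we apply $|f|\le C|z|$ and \eqref{max} respectively. For the third, \eqref{dist} shows that $S_{k,v}(F+\e\nu)$ is defined on $O^+$ up to $M_1$, so it equals $G$ there by boundary uniqueness. Hence $|G|\le(\delta\circ F)^{-k}$ on $K$, where $\delta\circ F$ has a positive minimum.

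Let $h$ be the harmonic function on $\Omega\setminus K$ with boundary values $|z|^2$. Let $\omega$ be the one with boundary values $1$ on $\partial K$ and $0$ on $\partial\Omega$. Since $|z|$ is bounded away from zero on $K$ and on $\partial\Omega\setminus (M_1\cap B)$, the three bounds and the maximum principle give
\[
u\le Ch+\omega\log\e\quad\text{on }\Omega\setminus K .
\]
Let $\mu$ be the inner unit normal of $\Omega$ at $0$. For $0<t<t_0$ we have $h(t\mu)\le Ct$, because $h$ is smooth up to the boundary, and $\omega(t\mu)\ge ct$, by the Hopf lemma. We can therefore fix $\e$ so small that
\begin{equation}\label{gain}
u(t\mu)\le-t\qquad\text{for }0<t<t_0\text{ and all }k,v .
\end{equation}

Take a ball $B_1\subset B$ about $0$ with $|F|<\e$ on $\overline{B_1^+}$. There $F+\e\nu$ takes values in $B(\e\nu,\e)\subset D\cap W$, so $G=S_{k,v}(F+\e\nu)$ on $B_1^+$, again by boundary uniqueness. For small $t>0$ put $a=F(t\mu)+\e\nu$. Then \eqref{gain} says that
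\[
|S_{k,v}(a)|\le(\e e^{t})^{-k}\qquad\text{for all }k,v .
\]
So the expansion of $S$ in homogeneous polynomials at $a$ converges locally uniformly on $B(a,\e e^t)$. Since $dF(0)=0$,
\[
|a|\le\e+Ct^2<\e e^t
\]
when $t$ is small, and then this ball contains $0$. The sum of the expansion equals $S$ on the convex set $B(a,\e e^t)\cap B(\e\nu,\e)$, which contains both $a$ and $s\nu$ for all small $s>0$. Hence it equals $S$ on $D$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Put $E=f^{-1}(0)\cap B_0$. Since $E\setminus\{0\}$ is discrete, the germ of $f$ at $0$ is not constant. Suppose that $H=0$. Then every derivative $\partial^\alpha F$ vanishes to infinite order at $0$.

We claim that $F$ has only countably many zeros near $0$. Let $V$ be the union of the positive dimensional components of $F^{-1}(0)\cap B_0^+$. It is an analytic subset of $B_0\setminus E$ without isolated points. By the Remmert--Stein theorem, applied at the points of $E\setminus\{0\}$ and then at $0$, its closure $\overline V\subset V\cup E$ in $B_0$ is analytic. If $0\in\overline V$, there is a holomorphic mapping $\gamma$ of the unit disc into $\overline V$ with $\gamma^{-1}(0)=\{0\}$. Each $(\partial^\alpha F)\circ\gamma$ is continuous, and it is holomorphic off the set $\gamma^{-1}(E)$, which can accumulate in the disc only at $0$. It is therefore holomorphic on the disc. As it vanishes to infinite order at $0$, it is identically zero. Thus all derivatives of $F$ vanish at some point of $B_0^+$, and $F\equiv0$, which is false. So $0\notin\overline V$, and the claim follows.

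By the claim, we may shrink $B_0$ so that $F$ has no zero on $\overline{B_0^+}\cap\partial B_0$. Let $W$ be a small ball about $0$ that misses the image of this compact set, and let $D$ be the side given by Lemma 3. Since $f(M_1)\subset M_2$, the connected open set $D\cap W$ misses $F(\partial B_0^+)$. Hence
\[
F\colon B_0^+\cap F^{-1}(D\cap W)\to D\cap W
\]
is proper. Its domain is not empty by Lemma 3(a), so it is a finite branched covering. Counting preimages with multiplicity, put
\[
P(w,x)=\prod_{F(z)=w}(x-z_1)\qquad(w\in D\cap W).
\]
This is a monic polynomial in $x$ with bounded holomorphic coefficients. By Lemma 3(b), the coefficients extend holomorphically to a neighborhood of $0$.

For a small ball $B$ about $0$, the function $P(F(z),z_1)$ is now holomorphic on $B^+$ and smooth on its closure. It vanishes on the open subset where $F(z)\in D$, which is not empty by Lemma 3(a). So it vanishes identically. But its Taylor series at $0$ is $P(H(z),z_1)=P(0,z_1)$, a monic polynomial in $z_1$. This contradiction shows that $H\neq0$.
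\end{proof}

\begin{proof}[Proof of Corollary 1]
By Theorem 2 we have $H\ne0$, so $f$ has finite multiplicity by Lemmas 1 and 2. The hypersurface $M_2$ is essentially finite, since it contains no complex variety of positive dimension. By \cite[Theorem 1]{BR1}, a smooth CR mapping between essentially finite real analytic hypersurfaces in $\C^n$ extends holomorphically near each point where it has finite multiplicity.
\end{proof}

\end{document}
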